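# Bootstrapping the half-BPS line defect CFT in $\mathcal N=4$ SYM at finite Yang–Mills coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The four-point function of the super-displacement operator on the half-BPS Wilson line of $\mathcal N=4$ super Yang–Mills is known through order $1/\lambda^2$ in the planar limit. We determine it to the same order at large $N$ and arbitrary fixed Yang–Mills coupling. The dual string then has an eight-derivative interaction and exchanges ten-dimensional supergravity modes. We compute the mixing of open strings with the whole Kaluza–Klein tower and fix the contact terms from localization and a sum rule. From the correlator we obtain the first two non-planar terms in the dimension of the lightest non-protected operator. The flat-space limit matches the D-string amplitude and the rate of closed-string emission.

## I. Introduction

Crossing symmetry determines a holographic correlator up to contact terms, and protected quantities can often determine the contact terms. This combination works even at finite string coupling, where worldsheet perturbation theory is unavailable.

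We apply it to the 1d CFT on the fundamental half-BPS Wilson line of $SU(N)$ $\mathcal N=4$ SYM, which is dual to a string along $\mathrm{AdS}_2$ [3]. Building on [4], Ferrero and Meneghelli [1,2] found its displacement four-point function through fourth order in $1/\sqrt\lambda$, in agreement with integrability [5,6]. Their result is planar, and it is the one used in recent work [7]. Beyond the planar limit there are results for protected data [8] and for correlators involving bulk operators [9–11]. To our knowledge, no non-planar correction to this four-point function is known at strong coupling.

In this paper we take $N\to\infty$ at fixed $g\equiv g_{\rm YM}$, with $\lambda=g^2N$, and find the complete $g$ dependence through fourth order. The correlator is given in (21). The lightest non-protected operator has dimension

$$
\boxed{\begin{aligned}\Delta_{\phi^2}={}&2-\frac{5}{\sqrt\lambda}+\frac{295}{24\,\lambda}-\Big(\frac{305}{16}+\frac{115}{32}\,g^4\Big)\frac1{\lambda^{3/2}}\\&+\Big(\frac{351845}{13824}-\frac{75}{2}\zeta(3)+\frac{19055}{384}\,g^4\Big)\frac1{\lambda^2}+O(\lambda^{-5/2}).\end{aligned}}\tag{1}
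$$

Setting $g=0$ gives the formula of [1], which we take as input. The other terms are new. Since $g^4=\lambda^2/N^2$, in the 't Hooft expansion they are the first two strong-coupling terms of the $1/N^2$ correction.

We follow the method of [1], and borrow from [11] the idea of fixing contact terms at finite $g$ by localization. Our assumptions are the usual ones of the perturbative bootstrap: a holographic effective theory with a finite flat-space limit, and the polylogarithmic ansatz of [1,14].

The main obstacle is a mixing problem absent from the planar theory. Two open-string quanta can turn into a closed string of any Kaluza–Klein level. Even $\phi^2$ becomes degenerate, with the $SO(5)$ singlet in the $\mathbf{20'}$. We resolve this mixing with a family of bulk–defect–defect correlators.

## II. Superconformal symmetry

The line preserves $\mathfrak{osp}(4^*|4)$. The displacement multiplet $\mathcal D_1$ has five superprimaries $\phi^a$ of dimension one. Its self-OPE contains the identity, short multiplets $\mathcal D_2$, and long multiplets with $SO(3)\times SO(5)$ invariant superprimaries, which we call singlets. In the conventions of [1,4], the four-point function is encoded in a constant $\mathsf f$ and a function of the cross-ratio,

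$$
f(\chi)=\chi+(\mathsf f-1)(\chi-\mathfrak f_0)+\sum_{\mathcal O}\mu^2_{\mathcal O}\,\mathfrak f_{\Delta_{\mathcal O}},\qquad 
\mathfrak f_\Delta=\frac{\chi^{\Delta+1}}{1-\Delta}\,{}_2F_1(\Delta+1,\Delta+2;2\Delta+4;\chi).\tag{2}
$$

The projection of $\langle\phi\phi\phi\phi\rangle$ on the $\mathbf{14}$ of $SO(5)$ is $\chi^2(\mathsf f-f')$. Each singlet contributes a single $\mathfrak{sl}(2)$ block to it, with dimension and coefficient

$$
h=\Delta+2,\qquad C^2=\frac{\Delta+1}{\Delta-1}\,\mu^2.\tag{3}
$$

Set $\bar\chi=1-\chi$ and subtract the free correlator by writing $f=\chi-\chi^2/\bar\chi+\chi^2\varphi$. Crossing and the OPE give

$$
\varphi(\bar\chi)=-\varphi(\chi),\qquad \varphi(0)=\tfrac12(3-\mathsf f).\tag{4}
$$

Two further relations hold for any $N$. Let $W$ be the circular Wilson loop and $\mathcal B=\lambda\partial_\lambda\log W$, with derivatives always taken at fixed $N$. Then

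$$
\mathsf f=3+3\,\frac{\lambda\partial_\lambda\mathcal B-\mathcal B}{\mathcal B^2},\tag{5}
$$

$$
\Omega[\varphi]:=\int_0^1d\chi\Big(\frac{\varphi-\varphi(0)}{\chi}-\frac\chi2\,\varphi\Big)-\varphi(0)=-\frac{\pi^2}{4\mathcal B}.\tag{6}
$$

The first comes from localization [8]. The second is the sum rule of Drukker, Kong and Sakkas [12], which follows from the broken R-symmetry. It is eq. (2.45) of the second paper in [6], the Bremsstrahlung function being $\mathcal B/2\pi^2$.

We use the parameters

$$
\epsilon=\lambda^{-1/2},\qquad \eta=g^4/32,\qquad N^{-2}=32\,\eta\,\epsilon^4 .
$$

The exact loop is $W\propto e^{\lambda/8N-\lambda/8N^2}L^1_{N-1}(-\lambda/4N)$ [13]. By Laguerre's equation, $b=\mathcal B+\lambda/8N^2$ satisfies $\lambda\partial_\lambda b+b^2+b=\lambda/4+\lambda^2/64N^2$. Solving at large $\lambda$,

$$
\mathcal B=\mathcal B_{\rm pl}(\epsilon)+\frac{\lambda^{3/2}-9\lambda}{64N^2}+O(\epsilon^3),\qquad \mathcal B_{\rm pl}=\frac1{2\epsilon}-\frac34+O(\epsilon),\tag{7}
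$$

where "pl" denotes planar quantities. Define a shifted coupling by $\mathcal B=\mathcal B_{\rm pl}(\tilde\epsilon)$. Then (5) and (7) give

$$
\tilde\epsilon=\epsilon-\eta\epsilon^3+9\eta\epsilon^4+\dots,\qquad 
\mathsf f-\mathsf f_{\rm pl}(\tilde\epsilon)=\frac{3\eta(2\epsilon-9\epsilon^2)}{4\mathcal B^2}+\dots=\eta(6\epsilon^3-9\epsilon^4)+\dots\tag{8}
$$

The planar correlator of [1] satisfies (6) through fourth order [6,12]. Our unknown is therefore $\delta\varphi=\varphi-\varphi_{\rm pl}(\chi;\tilde\epsilon)$, which to this order obeys

$$
\Omega[\delta\varphi]=0,\qquad \delta\varphi(0)=\eta\big(-3\epsilon^3+\tfrac92\epsilon^4\big).\tag{9}
$$

## III. Free theory

At $\epsilon=0$ the states are built from open-string quanta $\mathcal D_1$ and closed-string quanta. The latter fill the bulk multiplets $V_p$ of the chiral primaries $\mathcal O_p$, $p\ge2$. Restricted to the line, $V_p$ contains exactly one singlet for each $\Delta=p,p+2,\dots$, and no others (appendix B).

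The free four-point function sees only the two-particle open-string singlets. They have even $\Delta$ and squared OPE coefficients

$$
a_\Delta=\frac{\sqrt\pi\,(\Delta-1)\,\Gamma(\Delta+3)}{2^{2\Delta+1}\,\Gamma(\Delta+\frac32)} .\tag{10}
$$

We use this formula for odd $\Delta$ as well. The generalized free block expansion gives $\sum a_\Delta\mathfrak f_\Delta=\bar\chi-1/\bar\chi$ when summed over even $\Delta\ge0$. Over odd $\Delta$ it gives $2-\bar\chi-1/\bar\chi$, with the $\Delta=1$ term taken as a limit.

The blocks are eigenfunctions of $\hat J=\bar\chi\,\partial_\chi\chi^2\partial_\chi-2$ with eigenvalue $J=\Delta(\Delta+3)$. Note that $(\Delta-1)_6=J(J+2)(J-4)$. For $y=\bar\chi^{\pm1}$ one has $\hat Jy^k=k(k+1)y^{k+1}-2(k^2+1)y^k+k(k-1)y^{k-1}$, so

$$
\hat J(\hat J+2)(\hat J-4)\,y=144\,y(y-1)^3,\qquad \hat J\,[y(y-1)^3]=10\,y(y-1)^3(2y-1).\tag{11}
$$

This evaluates the two sums we will need:

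$$
\sum_{\Delta\ \rm even/odd}a_\Delta\,J\,(\Delta-1)_6\,\mathfrak f_\Delta=-1440\,\chi^2\,(n\mp\omega),\qquad 
n=\frac{\chi(1+\chi)}{\bar\chi^5},\quad \omega=\chi\bar\chi(\chi-\bar\chi).\tag{12}
$$

## IV. The bootstrap problem

### The mixing problem

The string tension scales as $1/\epsilon$ and the gravitational coupling as $1/N\sim\epsilon^2$. A worldsheet vertex with $n_c$ closed and $n_o$ open legs is thus of order $\epsilon^{2n_c+n_o/2-1}$. Each worldsheet loop or extra pair of derivatives costs a further $\epsilon$.

No $V_p$ contains a $\mathcal D_1$, so a single open quantum cannot mix with a closed one. The anomalous dimension matrix $\Gamma$ then has the following structure.

- At order $\epsilon$ it is planar, and equals $-\epsilon J/2$ on open-string singlets [1].
- At order $\epsilon^2$ a two-particle singlet mixes with four-particle states as in [1]. It also mixes with single closed strings.
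- Its diagonal entries on single closed strings are $O(\epsilon^3)$.

Closed strings therefore first appear in the four-point function at order $\epsilon^4$. Their total effect, computed in appendix C, is governed by one polynomial:

$$
\rho_\Delta=\frac{J\,(\Delta-1)_6}{768\,N^2}=\frac{\eta\epsilon^4}{24}\,J\,(\Delta-1)_6 .\tag{13}
$$

For even $\Delta$ it is the squared mixing element, summed over Kaluza–Klein levels. For odd $\Delta$ there is no two-particle state to mix with, and the closed strings enter as new blocks:

$$
\sum_p|\Gamma_{2\to p}|^2=\rho_\Delta\quad(\Delta\text{ even}),\qquad\quad 
\sum_p\mu^2_{p,\Delta}=\frac{\pi^2}{4}\,a_\Delta\,\rho_\Delta\quad(\Delta\text{ odd}).\tag{14}
$$

This is enough to find the correlator. To extract (1) we must also separate $\phi^2$ from the closed-string eigenstate $c$ at $\Delta\simeq2$. The mixing is $O(\epsilon^2)$ and the splitting is $O(\epsilon)$, so $c$ has an enhanced OPE coefficient. In appendix C we find

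$$
\mu_c^2=\frac{24}{5}\,\eta\epsilon^2\Big(1-\frac{101}{12}\,\epsilon+O(\epsilon^2)\Big),\qquad \Delta_c=2+O(\epsilon^3).\tag{15}
$$

### The ansatz

As in [1,14], each order is a combination of harmonic polylogarithms with rational coefficients, whose poles lie at $\chi=0,1$. We impose (4), (9) and three more conditions.

1. The terms $\log^k\chi$ with $k\ge2$ agree with the OPE.
2. Under the braiding map $\bar\chi\to1/\bar\chi$, $\log\chi\to\log(\chi/\bar\chi)$, blocks expanded around even $\Delta$ change sign, and those at odd $\Delta$ do not. So the invariant part of $\chi^2\delta\varphi+2\chi\,\delta\varphi(0)$ must equal the sum over odd $\Delta$ in (14).
3. The flat-space limit at fixed $\alpha's=\epsilon J$ is finite. At order $\epsilon^\ell$ this bounds the phase shift by $J^\ell$, or equivalently $\varphi$ by $|\chi|^{\ell-1}$ as $\chi\to i\infty$, up to logarithms.

The first two conditions determine a crossing-symmetric solution up to contact terms, whose anomalous dimensions have degree $2,6,10,\dots$ in $\Delta$ [1,14]. Condition 3 admits degree 6 from third order on, and degree 10 only from fifth order on. It replaces the requirement of mildest growth in [1], which will turn out to fail for $g\ne0$.

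The solution is built from $\omega$ and three other functions. With $L=\log(1-z)$, let

$$
\begin{aligned}
\psi_1(z)&=(z^{-2}-1)L+z^{-1},\\
\psi_3(z)&=(z^{-4}-z^{-3}+z-z^2)L+z^{-3}-\tfrac12z^{-2}-\tfrac16z^{-1}-\tfrac12z,\\
\psi_4(z)&=(2z^{-5}-3z^{-4}+z^{-3})L^2-2z^{-3}+z^{-2}+\tfrac16z^{-1}+z .
\end{aligned}\tag{16}
$$

These are regular at $z=0$. Define

$$
\varphi_{1,3}=\psi_{1,3}(\bar\chi)-\psi_{1,3}(\chi),\qquad 
\varphi_4=\psi_4(\bar\chi)-\psi_4(\chi)-\omega\log^2(\chi/\bar\chi).\tag{17}
$$

Substitution shows that each $\chi^2\varphi_i+2\chi\,\varphi_i(0)$ is odd under braiding. The map exchanges $\chi^2n$ and $\chi^2\omega$, so the invariant part of $\chi^2\omega$ is $\frac12\chi^2(n+\omega)$. The coefficient of $\log^2\chi$ in $\varphi_4$ is $n-\omega$. The remaining data are as follows, with $\Omega$ evaluated in appendix D:

$$
\begin{array}{c|c|c|c}
&\text{expansion through order }\chi&\Omega&\chi\to i\infty\\\hline
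\varphi_1&\frac32+\chi\,(2\log\chi+\frac13)&-\pi^2/2&\chi^0\\
\varphi_3&-\frac14+\chi\,(2\log\chi+\frac{167}{60})&0&\chi^2\\
\varphi_4&\frac14+\chi\,(2\log^2\chi-\frac{1039}{180})&7\pi^2/40&\chi^3\\
\omega&-\chi&-7/40&\chi^3
\end{array}\tag{18}
$$

The functions $\varphi_1$ and $\varphi_3$ are the two allowed contact terms. Their anomalous dimensions are $-J/2$ and, by (11), $-(\Delta-1)_6/144$. The table shows that (9) fixes both coefficients uniquely. In particular, $\delta\varphi$ vanishes at first and second order.

At third order $\delta\varphi$ is a pure contact term, and (9) gives $12\eta\epsilon^3\varphi_3$. The averaged anomalous dimensions shift by

$$
\delta\gamma_\Delta=-\tfrac1{12}\,\eta\epsilon^3\,(\Delta-1)_6 .\tag{19}
$$

At fourth order, the coefficient of $\mathfrak f_\Delta\log^2\chi$ changes by

$$
\tfrac12a_\Delta\big(-\epsilon J\,\delta\gamma_\Delta+\rho_\Delta\big)=\tfrac1{16}\,\eta\epsilon^4\,a_\Delta\,J\,(\Delta-1)_6 ,\tag{20}
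$$

and the higher logarithms are unchanged. By (12), this requires the term $-90\varphi_4$. The odd blocks in (14) sum to $-15\pi^2\eta\epsilon^4\chi^2(n+\omega)$, which requires $-30\pi^2\omega$. Adding $\alpha_1\varphi_1+\alpha_3\varphi_3$ and imposing (9),

$$
-\tfrac{63}4+\tfrac{21}4-\tfrac12\alpha_1=0,\qquad -\tfrac{45}2+\tfrac32\alpha_1-\tfrac14\alpha_3=\tfrac92 .
$$

Hence $\alpha_1=-21$ and $\alpha_3=-234$.

### Results

With $\tilde\epsilon$ as in (8), the four-point function at finite Yang–Mills coupling is

$$
\boxed{f=f_{\rm pl}(\chi;\tilde\epsilon)+\eta\chi^2\Big[12\,\epsilon^3\varphi_3-\epsilon^4\big(90\,\varphi_4+30\pi^2\omega+21\,\varphi_1+234\,\varphi_3\big)\Big]+O(\epsilon^5).}\tag{21}
$$

To read off the data at $\Delta\simeq2$, set $\gamma_i=\Delta_i-2$ and $w_i=\mu_i^2/(1+\gamma_i)$ for $i=\phi^2,c$. The $\chi^3$ term of (2) says

$$
\sum_iw_i\,\chi^{\gamma_i}=\tfrac25+\tfrac35\varphi(0)-\varphi\big|_{\chi},
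$$

where $\varphi|_\chi$ is the coefficient of $\chi$, including logarithms. By (18), the moments $M_k=\sum_iw_i\gamma_i^k$ differ from their planar values at $\tilde\epsilon$ by

$$
\delta M_0=-\tfrac{176}5\eta\epsilon^3+O(\epsilon^4),\qquad \delta M_1=\eta(-24\epsilon^3+510\epsilon^4)+O(\epsilon^5).\tag{22}
$$

Since $w_c\gamma_c=O(\epsilon^5)$, we have $\gamma_{\phi^2}=M_1/(M_0-w_c)$ through fourth order. From (15), the denominator shifts by $\delta w=\eta(-\frac{24}5\epsilon^2+\frac{26}5\epsilon^3)$. The planar data [1] are $\gamma_{\rm pl}=-5\epsilon+\frac{295}{24}\epsilon^2+\dots$ and $w_{\rm pl}=\frac25(1+\frac{17}{12}\epsilon+\dots)$. Therefore

$$
\gamma_{\phi^2}-\gamma_{\rm pl}(\tilde\epsilon)=\frac{\delta M_1-\gamma_{\rm pl}\,\delta w}{w_{\rm pl}}=\eta\Big(-120\,\epsilon^3+\frac{3315}{2}\,\epsilon^4\Big).\tag{23}
$$

From (8), $\gamma_{\rm pl}(\tilde\epsilon)-\gamma_{\rm pl}(\epsilon)=\eta(5\epsilon^3-\frac{835}{12}\epsilon^4)$. The total is $\eta(-115\epsilon^3+\frac{19055}{12}\epsilon^4)$, which is (1). The same data give

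$$
\mu^2_{\phi^2}=\frac25-\frac{43}{30\sqrt\lambda}+\Big(\frac56-\frac{3g^4}{20}\Big)\frac1\lambda+\Big(\frac{11195}{1728}+4\zeta(3)-\frac{521g^4}{960}\Big)\frac1{\lambda^{3/2}}+O(\lambda^{-2}).\tag{24}
$$

Two flat-space amplitudes, neither used above, test (19) and (13).

*The D-string amplitude.* With $g_s=g^2/4\pi$, eq. (19) multiplies the tree-level phase shift at large $J$ by $1+\frac{\pi^2}{12}(g_s\alpha's)^2$. On a D-string, the sum over orderings of the disk amplitude [18] at $t=0$ multiplies the Born–Infeld result by $(\tan x)/x$, with $x=\pi\alpha's/2$. S-duality replaces $\alpha'$ by $g_s\alpha'$, and the term $x^2/3$ reproduces our coefficient.

*Closed-string emission.* The flat S-matrix is the average of $e^{-i\pi\Delta}$ weighted by $\mu^2/a_\Delta$ [19]. The even and odd terms in (14) each lower $|S|$ by $\pi^2\rho_\Delta/2$, so $1-|S|^2=2\pi^2\rho_\Delta$.

In flat space, two worldsheet scalars of different flavour annihilate into a graviton with $|\mathcal M|^2=\kappa^2s^2/2$, when the transverse momentum is orthogonal to both [20]. The $B$ field contributes equally, and supersymmetry makes the total independent of direction. In AdS units $\kappa^2=4\pi^5/N^2$, so the emission probability is

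$$
\frac1{2s}\int\frac{d^8k}{(2\pi)^7}\,\delta(s-k^2)\,\kappa^2s^2=\frac{\kappa^2s^4}{1536\,\pi^3}=2\pi^2\,\frac{s^4}{768N^2}.
$$

This matches (13) at large $J=s$.

## V. Discussion

We have extended the three-loop correlator of [1] from vanishing to arbitrary string coupling. The result does not depend on the theta angle. By S-duality it also covers the dyonic lines of coprime charges $(q_e,q_m)$ in the orbit of the Wilson line, on replacing $g^2$ by $4\pi|q_e+q_m\tau|^2/\mathrm{Im}\,\tau$ everywhere, including in $\lambda$.

We have not reached order $\lambda^{-5/2}$. It requires the planar mixing of [2] at one higher order. At finite $g$ it also admits a third contact term, which (5) and (6) cannot fix.

The second integral constraint of [6] relates $\int\chi\varphi\,d\chi$ to the curvature of the cusp anomalous dimension. A non-planar computation of that curvature would test (21) away from the flat-space limit, and could supply the missing condition at fifth order.

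## Appendix A: Blockology

Let $\theta$ be the scalar coupling of the line and $r$ the distance from it. For unit-normalized $\mathcal O_p$ with null polarization $u$, the planar one-point function is [8]

$$
\langle\mathcal O_p\rangle=\mathsf a_p\frac{(u\cdot\theta)^p}{r^p},\qquad \mathsf a_p=\frac{\sqrt{p\lambda}}{2^{p/2+1}N}\frac{I_p(\sqrt\lambda)}{I_1(\sqrt\lambda)} .
$$

At fixed $g$ the corrections are of relative order $\epsilon^2$ and will not matter. Following the kinematics of [10], place $\mathcal O_p$ at $t=0$ and write the connected correlator as

$$
\langle\mathcal O_p\;Y_1\!\cdot\!\phi\;Y_2\!\cdot\!\phi\rangle_c=\frac{(u\cdot\theta)^{p-2}}{r^p\,t_{12}^2}\Big[(u\cdot Y_1)(u\cdot Y_2)\,\mathcal A_p(\xi)+(u\cdot\theta)^2\,Y_1\!\cdot\!Y_2\;\mathcal S_p(\xi)\Big],\tag{A1}
$$

where $\xi=r^2t_{12}^2/[(r^2+t_1^2)(r^2+t_2^2)]$. The function $\mathcal A_p$ is the $\mathbf{14}$ channel:

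$$
\mathcal A_p=\sum\beta\,C\,g_h,\qquad g_h=\xi^{h/2}\,{}_2F_1(\tfrac h2,\tfrac h2;h+\tfrac12;\xi),
$$

with $\beta$ the bulk–defect coefficient. Regard $(t,r)$ as a point of $\mathrm{AdS}_2$ and set $\xi=\sin^2\vartheta$. The Laplacian is then $\Box=\xi\,\partial_\vartheta^2$, and $\Box g_h=h(h-1)g_h$.

**Supersymmetry.** In the topological configuration of [8], (A1) is proportional to $\mathcal A_p/\xi-2\mathcal S_p$. This combination is constant for each superblock [10], and it vanishes for long ones, as $\xi\to0$ shows. A singlet whose superprimary has bulk–defect coefficient $\nu$ thus obeys $\beta C=2\nu\mu$. With (3),

$$
\beta^2=4\,\frac{\Delta-1}{\Delta+1}\,\nu^2 .\tag{A2}
$$

**Localization.** For a loop enclosing area $2\pi(1+\alpha)$ on $S^2$, the one-point function is proportional to $\big(\frac{1-\alpha}{1+\alpha}\big)^{p/2}\mathsf a_p(\lambda(1-\alpha^2))$, and each $\partial_\alpha$ inserts a topological scalar [8]. We divide the second derivative by $\partial_\alpha^2\log W=-2\mathcal B$, and normalize using the disconnected value $-2\mathsf a_p$ of $\mathcal A_p/\xi-2\mathcal S_p$. This gives

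$$
\lim_{\xi\to0}\frac{\mathcal A_p}{\xi}=\frac{\mathsf a_p}{\mathcal B}\big(p^2-2\lambda\partial_\lambda\log\mathsf a_p\big)=\frac{\mathsf a_p}{\mathcal B}(p^2-1)\Big(1-\frac\epsilon2+\dots\Big).\tag{A3}
$$

**Broken R-symmetry.** For null $Y$ orthogonal to $\theta$, the shift $\theta\to\theta+Y$ is an exact complex rotation. It inserts $\exp(\frac{\sqrt{\mathcal B}}\pi\int dt\,Y\!\cdot\!\phi)$, which has no short-distance singularities. Expanding $\langle\mathcal O_p\rangle$ to second order in $Y$ gives

$$
\frac2\pi\int_0^{\pi/2}d\vartheta\,\frac{\mathcal A_p}{\xi}=\mathcal N_p:=p(p-1)\frac{\mathsf a_p}{\mathcal B}.\tag{A4}
$$

At leading order $\mathcal N_p=p^{3/2}(p-1)/(2^{p/2}N)$. For $p=2$ the Bessel functions cancel, so $\mathcal N_2=\sqrt2/N$ has no $O(\epsilon)$ correction.

**The leading Witten diagram.** The field $s$ dual to $\mathcal O_p$ perturbs the $\mathrm{AdS}_5$ metric by $-\frac{6p}5g_{\mu\nu}s+\frac4{p+1}\nabla_{(\mu}\nabla_{\nu)}s$, the second term being traceless [16]. It also rescales the $S^5$ metric, which does not contribute in the $\mathbf{14}$. On the worldsheet $s\propto x^{-p}$, where $x=\cosh\sigma$ and $\sigma$ is the distance to $(t,r)$. The worldsheet trace of the perturbation is

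$$
\tfrac4{p+1}\big(\Box-p(p-1)\big)s=-4p\,s/x^2 .
$$

Expanding the spherical harmonic to second order in the string position gives a non-derivative coupling to two $\phi$'s. Hence

$$
\mathcal A_p=\mathcal N_p\;k_p*\xi,\qquad k_p=\frac{p+1}{2\pi}\,x^{-p-2},\tag{A5}
$$

where $*$ is convolution on $\mathrm{AdS}_2$. The kernel has unit integral and so preserves the left side of (A4), which fixes the normalization.

Feynman parametrization gives

$$
k_p*\xi^{a}=\frac{(\frac{p+1}2)_a}{(\frac{p+2}2)_a}\,\xi^a\,{}_2F_1\big(a,a;a+\tfrac p2+1;1-\xi\big).\tag{A6}
$$

In particular $k_p*\xi\to\frac{p+1}p\xi$ at small $\xi$. So (A5) reproduces the leading term of (A3) for every $p$, which is a check.

To isolate the closed-string blocks, differentiate Heine's formula $(x-y)^{-1}=\sum_l(2l+1)P_l(y)Q_l(x)$ at $y=0$:

$$
k_p=\sum_{\Delta=p,p+2,\dots}\kappa_{p,\Delta}\frac{Q_{h-1}(x)}{2\pi},\qquad |\kappa_{p,\Delta}|=\frac{(2h-1)\,(\Delta+p+1)!!}{p!\,(\Delta-p)!!}.
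$$

Each $Q_{h-1}/2\pi$ is an $\mathrm{AdS}_2$ propagator. By the standard three-point Witten integral, its convolution with $\xi$ is a multiple of $g_h$ plus two-particle blocks. The multiple gives

$$
\beta_{p,\Delta}\,C_{p,\Delta}=\mathcal N_p\,\kappa_{p,\Delta}\,\frac{\pi\,q_h}{2^{h+1}\sin(\pi h/2)},\qquad q_h=\frac{\sqrt\pi\,\Gamma(h)}{\Gamma(h+\frac12)} .\tag{A7}
$$

At even $h$ the pole cancels against a two-particle block and leaves the logarithm that signals mixing.

## Appendix B: Closed-string singlets

To extract $C$ from (A7) we need $\beta$ for a generalized free bulk multiplet. We will show that

$$
\beta^2_{p,\Delta}=\frac{6\,p(p-1)}{2^p\,p!\,(p+1)!}\;\frac{(2h-1)\,q_h}{J(J+2)}\;\frac{(\Delta+p+1)!}{(\Delta-p+1)!}.\tag{B1}
$$

The tool is a characteristic identity in the style of Bracken and Green. Analogous norm formulas for ordinary Lie groups were found by Nakahama [17].

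**The identity.** Let $\mathbb V=\mathbb C^{2,2|4}$, and let $E=2\sum\pm\, e_{AB}\otimes E_{BA}$ be the split Casimir of $\mathfrak u(2,2|4)$ on $\mathbb V\otimes V_p$. The module $V_p$ is generated from a state on which the subalgebra $\mathfrak{gl}(2|2)\oplus\mathfrak{gl}(2|2)$ acts by $\mp p/2$ times the supertraces. So $\mathbb V\otimes V_p$ has a two-step filtration on which $E=\mp p$. The usual shift by the size of a block is absent, because its superdimension is zero. Thus $E^2=p^2$.

Split $E=E_\parallel+E_\perp$ into preserved and broken generators. Both parts commute with the diagonal $\mathfrak{osp}(4^*|4)$. The involution that fixes this subalgebra maps $V_p$ to itself and reverses $E_\perp$, so $(E_\parallel-E_\perp)^2=p^2$ too. Therefore

$$
\{E_\parallel,E_\perp\}=0,\qquad E_\perp^2=p^2-E_\parallel^2 .\tag{B2}
$$

On a multiplet $R'\subset\mathbb V\otimes R$ one has $E_\parallel=\mathfrak C(R')-\mathfrak C(R)+\frac12$. The Casimir is $\mathfrak C=\Delta(\Delta+3)+j(j+1)$ for an $SO(5)$ invariant superprimary of spin $j$, and is smaller by $\frac52$ for a $\mathbf 4$.

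**Lowering the dimension.** Under dilatations, $\mathbb V$ splits into doublets $e^\pm$ of dimension $\pm\frac12$ and a $\mathbf 4$ of dimension zero. Let $\psi\in V_p$ be an $SO(5)$ invariant superprimary of dimension $d$ and spin $j\in\{0,1\}$. The spin-$\frac12$ part $\Psi$ of $e^-\otimes\psi$ is a superprimary with $E_\parallel=-m$, where $m=d+2j$. By (B2), $E_\perp\Psi$ is a superprimary of the same weight with $E_\parallel=+m$.

A superprimary in $\mathbb V\otimes R$ is determined by its component along the superprimary of $R$. For the weight at hand there are three possibilities, with $j'\in\{0,1\}$:

| superprimary of $R$ | $E_\parallel$ |
|---|---|
| $(d,\ j',\ \mathbf 1)$ | $-d-2j'$ |
| $(d-\frac12,\ \frac12,\ \mathbf 4)$ | $3$ |
| $(d-1,\ j',\ \mathbf 1)$ | $d+2-2j'$ |

For $m>3$ only the last row with $j'=1-j$ is possible. Then $E_\perp\Psi$ is determined by its $e^+$ component, which is proportional to $K_\perp\psi$, with $K_\perp$ the broken special conformal generators. Its norm in the invariant Hermitian form is $\|K_\perp\psi\|^2$ times a rational function of $d$. That function involves only $\mathfrak{osp}(4^*|4)$ commutators, so it does not depend on $p$. By (B2), the same norm equals $(p^2-m^2)\langle\Psi,\Psi\rangle$.

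Apply this twice to a unit-norm singlet $|\Delta\rangle$ with $\Delta\ge4$, first with $m=\Delta$ and then with $m=\Delta+1$:

$$
\|K_\perp^2|\Delta\rangle\|^2=U(\Delta)\,(\Delta^2-p^2)\big((\Delta+1)^2-p^2\big),\tag{B3}
$$

where $U$ is rational and independent of $p$.

**Counting.** The argument shows that $K_\perp^2$ is injective on singlets when $\Delta\ge4$ and $\Delta>p$. Descending, we reach either the unique singlet at $\Delta=p$ or the case $(p,\Delta)=(2,3)$. In the latter the only invariant scalar is a descendant. So singlets occur at most once, and only at $\Delta=p,p+2,\dots$ They all occur, because (A7) is nonzero.

**The recursion.** By definition $\langle\Delta|\mathcal O_p|0\rangle=\nu_{p,\Delta}(u\cdot\theta)^p\,r^{\Delta-p}$. Acting with the transverse Laplacian and using (B3),

$$
\frac{\nu^2_{p,\Delta}}{\nu^2_{p,\Delta-2}}=U(\Delta)\,\frac{(\Delta+p)(\Delta+p+1)}{(\Delta-p)(\Delta-p+1)} .\tag{B4}
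$$

Two special cases determine the solution.

At $\Delta=p$ the singlet is the $SO(5)$ invariant part of $\mathcal O_p$. Averaging $(u_1\cdot u_2)^p$ over $S^4$ gives

$$
\nu_{p,p}^2=\frac34\int_{-1}^1dw\,(1-w^2)(1-w)^p=\frac{6\cdot2^p}{(p+2)(p+3)} .\tag{B5}
$$

At $p=2$, only the conformal family of $\mathcal O_2$ contains a $\mathbf{14}$, and it has one scalar $\mathfrak{sl}(2)$ primary for each even $h$. So $\beta^2_{2,\Delta}$ can be read from the transverse s-wave of $\langle\mathcal O_2\mathcal O_2\rangle$:

$$
\frac1{4(x^2-1)}=\frac14\sum_{h\ \rm even}(2h-1)\,Q_{h-1}(x).
$$

Since $Q_{h-1}\simeq q_h(2x)^{-h}$ at large $x$,

$$
\beta^2_{2,\Delta}=\tfrac14(2h-1)\,q_h .\tag{B6}
$$

Through (A2), this fixes $U$ at all even $\Delta\ge4$, hence identically. Formula (B1) has the $p$ dependence required by (B4) and reduces to (B5) and (B6), which proves it. At $p=\Delta=2$ the two special cases independently give $\beta^2=8/5$.

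## Appendix C: The mixing data

**The sum over Kaluza–Klein levels.** From (3) and (10), the free coefficient in the $\mathbf{14}$ is $4^{1-h}(2h-1)(J+2)\,q_h$. Squaring (A7), and dividing by this and by (B1), gives

$$
\frac{\mu^2_{p,\Delta}}{a_\Delta}=\frac{\pi^2}{4\sin^2(\pi h/2)}\;\frac{J}{24N^2}\;p^2(p^2-1)\,v_p,\qquad v_p=\frac{(\Delta+p+1)!!\,(\Delta-p+1)!!}{(\Delta+p)!!\,(\Delta-p)!!}.\tag{C1}
$$

The $v_p$ are the Fourier coefficients of a Gegenbauer polynomial: $\sum_pv_p\,T_{|p|}(x)=P'_{\Delta+1}(x)$, with $p=-\Delta,-\Delta+2,\dots,\Delta$. Differentiating twice at $x=1$ and using $T_p''(1)=p^2(p^2-1)/3$,

$$
\sum_{p>0}p^2(p^2-1)\,v_p=\tfrac32P'''_{\Delta+1}(1)=\tfrac1{32}(\Delta-1)_6 .
$$

The sum of (C1) is therefore $\pi^2\rho_\Delta/[4\sin^2(\pi h/2)]$. For odd $\Delta$ this is (14). For even $\Delta$, detune the closed-string dimension by $\delta$. The sum becomes $\rho_\Delta/\delta^2$, the squared mixing angle for a squared off-diagonal element $\rho_\Delta$. This gives the other half of (14).

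**The lightest closed string.** We need $\mathcal A_2$ at relative order $\epsilon$. It is a sum of worldsheet integrals of form factors of local operators. Such form factors are polynomially bounded and analytic in $\xi$ away from the negative axis [15].

Their $\log\xi$ term is fixed by the first-order anomalous dimensions. The only tree-level form factor in the $\mathbf{14}$ is $\xi$, so this term is

$$
-\tfrac\epsilon4\log\xi\;(\Box-2)\xi=\epsilon\,\xi^2\log\xi .
$$

The remainder is polynomial. After integration by parts it gives contact terms $x^{-m}*\xi$. The spectrum of $V_2$ requires $m$ to be even, and protection of $\mathcal D_2$ requires $m\ge4$. At relative order $\epsilon$ only two extra derivatives are allowed, so $m\le6$. These two contact terms span $k_2*\xi$ and $k_2*\xi^2$, and hence

$$
\mathcal A_2=\mathcal N_2\;k_2*\big[\xi+\epsilon\,(\xi^2\log\xi+c_1\xi+c_2\xi^2)\big].
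$$

Condition (A3) gives $c_1=-\frac12$. Condition (A4) reads $\frac12-\log2+c_1+\frac12c_2=0$, so $c_2=\log4$.

From (A6), the terms through order $\xi^2$ are

$$
\begin{aligned}
k_2*\xi&=\tfrac32\big[\xi+\xi^2(1+\log\xi)\big],\\
k_2*(4^\delta\xi^{2+\delta})&=\tfrac{15}4\,\xi^2\,\big(1+\tfrac{46}{15}\delta\big)\Big[-2-\log\xi+\delta\big(3-\zeta(2)-\tfrac12\log^2\xi\big)\Big]+O(\delta^2).
\end{aligned}
$$

Take the $\delta$ derivative of the second line, and subtract the protected block $g_2=\xi+\frac25\xi^2+\dots$ Writing $A_i=\beta_iC_i$, we find

$$
A_c+A_{\phi^2}\,\xi^{\gamma_{\phi^2}/2}=\tfrac32\,\mathcal N_2\Big[\tfrac35+O(\epsilon)+\big(1-\tfrac{49}6\epsilon\big)\log\xi-\tfrac54\epsilon\log^2\xi+\dots\Big],\tag{C2}
$$

where the $O(\epsilon)$ term carries no logarithm. The $\log\xi$ term determines $A_{\phi^2}$, given $\gamma_{\phi^2}=-5\epsilon(1-\frac{59}{24}\epsilon+\dots)$. The constant term then gives

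$$
A_c=\frac{3\,\mathcal N_2}{5\epsilon}\Big[1+\Big(\frac32-\frac{49}6+\frac{59}{24}\Big)\epsilon\Big]=\frac{3\sqrt2}{5N\epsilon}\Big(1-\frac{101}{24}\epsilon\Big).
$$

Finally $\beta_c^2=\frac85+O(\epsilon^2)$, and $\mu_c^2=A_c^2/(3\beta_c^2)$ by (3). This is (15).

## Appendix D: The sum rule integrals

For $\varphi=\psi(\bar\chi)-\psi(\chi)$ the functional (6) is

$$
\Omega[\varphi]=\int_0^1dz\,K\psi-\varphi(0),\qquad K=\frac1{1-z}-\frac1z+z-\frac12 ,
$$

where all integrals are finite parts, with power and logarithmic endpoint divergences dropped. Expanding $L$ in powers of $z$ gives $\int z^kL=-H_{k+1}/(k+1)$ for $k\ge0$, with $H_k$ the harmonic numbers. The other integrals needed are

$$
\begin{aligned}
\textstyle\int z^{-k}L&=-\zeta(2),\ -1,\ \tfrac14,\ \tfrac7{18},\ \tfrac{19}{48}&&(k=1,\dots,5),\\
\textstyle\int z^{-k}L^2-\tfrac{2\zeta(2)}{k-1}&=0,\ \tfrac32,\ \tfrac56,\ \tfrac{59}{144},\ \tfrac{11}{72}&&(k=2,\dots,6),\\
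\textstyle\int Kz^{k}&=-\tfrac{23}{12},\ 0,\ 2,\ -\tfrac{23}{12}&&(k=-3,-2,-1,1).
\end{aligned}
$$

For the terms containing $\omega$, set $y=\chi-\bar\chi$. Any even function $F(y)$ obeys

$$
\Omega[\omega F]=-\frac1{16}\int_0^1dy\,y^2(9-y^2)\,F .
$$

Taking $F=1$ gives $\Omega[\omega]=-7/40$. For $F=\log^2\frac{1+y}{1-y}$, the moments of $y^2$ and $y^4$ are $\frac{\pi^2}9+\frac43$ and $\frac{\pi^2}{15}+\frac43$.

Listing in turn the logarithmic part of $\psi$, its rational part, $-\varphi(0)$, and the $\omega$ term, we obtain

$$
\begin{aligned}
\Omega[\varphi_1]&=\big(-\tfrac{\pi^2}2-\tfrac12\big)+2-\tfrac32=-\tfrac{\pi^2}2,\\
\Omega[\varphi_3]&=\tfrac{25}{24}-\tfrac{31}{24}+\tfrac14=0,\\
\Omega[\varphi_4]&=\big(\tfrac{7\pi^2}{60}-\tfrac83\big)+\tfrac94-\tfrac14+\big(\tfrac{7\pi^2}{120}+\tfrac23\big)=\tfrac{7\pi^2}{40}.
\end{aligned}
$$
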